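# The infrared-safe S-matrix of $\mathcal N=4$ super Yang–Mills at one loop and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moment-map four-point function of $\mathcal N=4$ super Yang–Mills theory on rigid AdS$_4$ with Dirichlet boundary conditions is a finite substitute for the $2\to2$ amplitude. At one loop it is known as a double Mellin sum, inferred from an ansatz and tested at low twist. We show that a shadow transform on one leg turns this sum into dilogarithms, and turns the conformal blocks into products of two Legendre functions. This proves the one-loop formula for all twists and spins. It also gives the order-$g^4$ dimension of every double-trace long multiplet, for any gauge group. We then obtain the complete two-particle cut at two loops, and the two highest powers of $\log U$ at every loop order. The two-loop three-particle cut is not computed.

## 1 Motivation and summary

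Can an infrared-finite observable of a massless gauge theory be as simple as the amplitude it replaces? Nocchi and Rastelli [1] proposed such an observable for $\mathcal N=4$ super Yang–Mills: the four-point function of the moment map $\mu$ on the Dirichlet boundary of AdS$_4$. They matched the tree-level correlator to the supergluon amplitude of [2] and used AdS unitarity [3] to reach one loop.

Their one-loop answer is a double sum over Mellin poles. It was fixed by part of the unitarity cut, and compared with the rest for the first nine powers of $U$. A closed position-space form, the one-loop spectrum and higher loops were left open. Chester, Mouland and Virally [4] have computed one-loop gluon correlators and CFT data on AdS$_4\times S^3$, but there a Kaluza–Klein tower runs in the loop and the answer is different. Two-loop supergluon results exist on AdS$_5\times S^3$ [5], where conformal blocks are elementary.

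We make the three-dimensional problem elementary by replacing one operator with its shadow. This gives a Euclidean version of the non-local solution of the Ward identities found in [6], whose reduced blocks were identified in [7] as ordinary blocks with shifted external dimensions. We use the fact that these blocks factorize. The resulting variables behave like the Mandelstam minors of the cosmological Grassmannian [8–10], an analogy that guided this work.

### 1.1 Main results

Define
$$r_s=|x_{12}||x_{34}|,\qquad r_t=|x_{14}||x_{23}|,\qquad r_u=|x_{13}||x_{24}|,\qquad E=r_s+r_t+r_u .$$
We write the correlator as
$$\langle\mathcal O_2\mathcal O_2\mathcal O_2\mathcal O_2\rangle=\frac{R_s}{\pi}\int\frac{d^3x_0}{x_{01}^2}\,\frac{\alpha(\alpha-1)r_s^2+\alpha r_t^2+(1-\alpha)r_u^2}{|x_{02}||x_{03}||x_{04}|}\;\mathcal F(r_s,r_t,r_u).\tag{1.1}$$
Inside the integral, $x_0$ replaces $x_1$ in the $r_i$. The function $\mathcal F$ is homogeneous of degree $-3$. The R-symmetry factor $R_s$, the cross-ratio $\alpha$ and the color tensors $\mathtt c$, $\mathtt d$ are those of [1]. We expand in $\hat\varepsilon=(C_{222})^2/\pi^2=g^2/4\pi^2+O(g^4)$.

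**One loop in closed form.** The complete one-loop correlator is (1.1) with
$$\mathcal F^{\rm 1\text{-}loop}=\hat\varepsilon^2\left[\mathtt d_{st}F(r_s,r_t;r_u)+\mathtt d_{su}F(r_s,r_u;r_t)+\mathtt d_{tu}F(r_t,r_u;r_s)\right].\tag{1.2}$$
With $\sigma=2r_s/E$, $\tau=2r_t/E$ and $\mathcal L=\log\sigma\log\tau$,
$$\begin{aligned}F(r_s,r_t;r_u)=\frac1{r_sr_tE}\bigg[&\mathcal L+\zeta_2-\frac{\mathcal L+{\rm Li}_2(1-\sigma)}{1-\sigma}-\frac{\mathcal L+{\rm Li}_2(1-\tau)}{1-\tau}\\&+\frac{\mathcal L+{\rm Li}_2(1-\sigma)+{\rm Li}_2(1-\tau)-\zeta_2}{1-\sigma-\tau}\bigg].\end{aligned}\tag{1.3}$$
We prove that this equals the Mellin sum of [1], and that it has the correct cut at every twist and spin.

**The spectrum.** Label a double-trace long multiplet by its spin $\ell$, its free dimension $j=\ell+2n+2$ and its flavor representation $\mathcal R$. Let $H_j=\psi(j+1)+\gamma_E$, and define
$$h_{j\ell}=H_j-H_\ell,\qquad \mathsf t=\tfrac12C_{\mathcal R}-C_A .$$
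Its dimension is $j+\hat\varepsilon\gamma^{(1)}+\hat\varepsilon^2\gamma^{(2)}+\dots$, with
$$\gamma^{(1)}=2\mathsf t\,h_{j\ell},\qquad \gamma^{(2)}=4\mathsf t^2h_{j\ell}\,b_{j\ell}-\mathsf t\left(\mathsf t+\tfrac12C_A\right)\theta_{j\ell}.\tag{1.4}$$
The numbers $b_{j\ell}\in\mathbb Q$ and $\theta_{j\ell}\in\mathbb Q+\pi^2\mathbb Q$ are given in (5.12) and (5.14). The lightest long singlet has
$$\Delta=2-3\,\hat\varepsilon C_A+\frac{27-\pi^2}{2}\,(\hat\varepsilon C_A)^2+\dots\tag{1.5}$$

**Higher loops.** The two highest powers of $\log U$ at every order are given by (6.1). At two loops they make up the whole two-particle cut, (6.2). The leading logarithms resum to polylogarithms, (6.3).

Section 7 adds an argument that the cusp anomalous dimension governs the Sudakov exponent. Unlike the results above, it rests on a factorization formula that we have not proved.

## 2 Setup and conventions

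The correlator is $R_s\,\mathcal G(U,V;\alpha)/(x_{12}^2x_{34}^2)$, with $U=r_s^2/r_u^2$ and $V=r_t^2/r_u^2$. We write $\mathcal G^{\rm top}$ for the coefficient of $\alpha^2$. The Mellin variables of [1] are traded for $\delta_s=1-s/2$, $\delta_t=1-t/2$ and $\delta_u=1-u/2$, which sum to one:
$$\mathcal G_{\rm conn}=U\int\frac{d\delta_s\,d\delta_t}{(2\pi i)^2}\,U^{-\delta_s}V^{-\delta_t}\,\Gamma(\delta_s)^2\Gamma(\delta_t)^2\Gamma(\delta_u)^2\,\mathcal M .$$
We take the following inputs from [1].

**Tree level.** The top component is
$$[\alpha^2]\mathcal M^{\rm tree}=\hat\varepsilon\,\delta_s\left[\mathtt c_u\,w(\delta_u)-\mathtt c_t\,w(\delta_t)\right],\qquad w(\delta)=\frac1{\delta-1}\left[1-\frac{\Gamma(\delta-\frac12)}{\sqrt\pi\,\Gamma(\delta)}\right].\tag{2.1}$$

**Ward identities.** They are solved by a reduced amplitude $\widetilde{\mathcal M}(a_s,a_t,a_u)$, where $a_s=-s/2$, $a_t=-t/2$ and $\sum a_i=0$ [11]:
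$$\begin{aligned}[\alpha^2]\mathcal M={}&8\delta_s^2(\delta_s+1)\,\widetilde{\mathcal M}(\delta_s+1,\delta_t-1,\delta_u-1)\\&+4\delta_s(2\delta_s+1)\left[\delta_t\,\widetilde{\mathcal M}(\delta_s,\delta_t,\delta_u-1)+\delta_u\,\widetilde{\mathcal M}(\delta_s,\delta_t-1,\delta_u)\right].\end{aligned}\tag{2.2}$$
The values of $\mathcal M$ at $\alpha=1$ and $\alpha=0$ are given by the same operator with $s\leftrightarrow t$ and $s\leftrightarrow u$.

**Double-trace multiplets.** They are non-degenerate. A long multiplet of dimension $\Delta$ contributes to $\mathcal G^{\rm top}$ the single block $G_{\Delta+2,\ell}$, normalized to $(\sqrt U/4)^{\Delta+2}P_\ell(\cos\theta)$ in the OPE limit. At zero coupling the coefficient of $G_{j+2,\ell}$ is $2A(j,\ell)$, where
$$A(j,\ell)=\frac{16\sqrt\pi\,(2\ell+1)\,\Gamma(m+\frac12)\Gamma(m+\ell+1)\Gamma(j+1)}{\Gamma(m+1)\Gamma(m+\ell+\frac32)\Gamma(j+\frac12)},\qquad m=\frac{j-\ell}2 .\tag{2.3}$$
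Long multiplets have $m=1,2,\dots$. Protected ones have $m=0$ and half this coefficient.

**Contact terms.** Polynomial additions to the one-loop Mellin amplitude are excluded by the flat-space argument in appendix C of [1].

Finally, we view color tensors as operators on ${\rm Adj}\otimes{\rm Adj}$, with $\delta^{I_1I_4}\delta^{I_2I_3}$ as the identity. A representation exchanged at spin $\ell$ has symmetry $(-1)^\ell$, and on it
$$-\mathtt c_t=(-1)^\ell\mathtt c_u=\mathsf t,\qquad \mathtt d_{st}=(-1)^\ell\mathtt d_{su}=\mathsf t^2,\qquad \mathtt d_{tu}=\mathsf t\left(\mathsf t+\tfrac12C_A\right).\tag{2.4}$$
The last eigenvalue vanishes for odd $\ell$.

## 3 Tree-level amplitude in the shadow representation

**From position space to Mellin space.** Replace the numerator of (1.1) times $\mathcal F$ by a monomial $\prod_ir_i^{2p_i}$ with $\sum p_i=-\frac12$. The result is a conformal star integral. Symanzik's formula [12] gives its Mellin amplitude,
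$$\mathcal M=\sqrt\pi\prod_{i=s,t,u}\frac{(\delta_i)_{p_i}}{\Gamma(\frac12-p_i)} .\tag{3.1}$$
We superpose monomials using $e^{-kr}=\int\frac{dp}{2\pi i}\,2\Gamma(-2p)(kr)^{2p}$. The duplication formula then turns (3.1) into the rule
$$\int_{\mathbb R_+^3}d^3k\,\phi(k)\,e^{-k\cdot r}\ \longmapsto\ \mathcal M=\frac2\pi\int_{\mathbb R_+^3}d^3k\,\phi(k)\prod_i(1+k_i^2)^{-\delta_i}.\tag{3.2}$$

**Supersymmetry.** Let $\sum p_i=-\frac32$ and apply (2.2) to $\prod_i(a_i+1)_{p_i}$. The three terms combine into
$$-4\left(p_s+\tfrac12\right)(\delta_s)_{p_s+1}(\delta_t)_{p_t}(\delta_u)_{p_u}.$$
Comparison with (3.1) shows that the Ward operator acts as multiplication by $r_s^2$. Likewise, at $\alpha=1$ and $\alpha=0$ it acts as multiplication by $r_t^2$ and $r_u^2$. These are the corresponding values of the numerator in (1.1). Hence (1.1) solves the Ward identities, with
$$\mathcal F=\int d^3k\,\phi(k)\,e^{-k\cdot r}\quad\longleftrightarrow\quad\widetilde{\mathcal M}=\frac2\pi\int d^3k\,\phi(k)\prod_i(1+k_i^2)^{-a_i-1}.\tag{3.3}$$

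**Tree level.** Write
$$\frac{r_s}{r_tE}=r_s\int_{0<k<k_t}dk\,dk_t\,e^{-k(r_s+r_u)-k_tr_t},$$
and represent the factor $r_s$ by $-\partial_{k_s}$. The rule (3.2) gives
$$\frac2\pi\int_0^\infty\frac{dk_t}{(1+k_t^2)^{\delta_t}}\int_0^{k_t}dk\;2\delta_sk\,(1+k^2)^{\delta_t-2}=\delta_s\,w(\delta_t).$$
The top component (2.1), which is all we need at this order, therefore comes from
$$\mathcal F^{\rm tree}=\hat\varepsilon\left[\frac{\mathtt c_u}{r_sr_uE}-\frac{\mathtt c_t}{r_sr_tE}\right].\tag{3.4}$$
This is the flat-space tree amplitude divided by $E$.

## 4 One-loop amplitude in closed form

Define
$$F(r_s,r_t;r_u)=2\int_1^\infty\!\!\int_1^\infty du\,dv\;\frac{\log\frac{u+1}{u-1}\,\log\frac{v+1}{v-1}}{(ur_s+vr_t+r_u)^3}=\int_0^\infty dk\,k^2e^{-kr_u}f(kr_s)f(kr_t),\tag{4.1}$$
where
$$f(r)=\int_1^\infty du\,e^{-ur}\log\frac{u+1}{u-1}=\frac{e^{-r}}r\left[\log2r+\gamma_E+\int_0^\infty\frac{e^{-w}\,dw}{w+2r}\right].\tag{4.2}$$

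**Dilogarithms.** Insert (4.2) in (4.1) and integrate over $k$. This gives
$$\begin{aligned}r_sr_tE\,F={}&\mathcal L+\zeta_2+\int_0^\infty\frac{dw}{1+w}\left[\frac{\log\frac\tau{1+w}}{w+\sigma}+\frac{\log\frac\sigma{1+w}}{w+\tau}\right]\\&+\int_0^\infty\!\!\int_0^\infty\frac{dw\,dw'}{(w+\sigma)(w'+\tau)(1+w+w')}.\end{aligned}$$
These elementary integrals are, in order, the last three terms of (1.3).

**Mellin amplitude.** Let $I_m(k)=\int_0^k(1+\kappa^2)^{m-1}d\kappa$. For $k'>k$,
$$\log\frac{k'+k}{k'-k}=\int_0^k\frac{2k'\,d\kappa}{k'^2-\kappa^2}=2k'\sum_{m\ge1}\frac{I_m(k)}{(1+k'^2)^m}.$$
The integrals over $k_s$ and $k_t$ in (3.3) can now be done term by term, all terms being positive for $a_s,a_t>-1$:
$$\widetilde{\mathcal M}[F]=\frac2\pi\sum_{m,n\ge1}\frac{J_{mn}}{(a_s+m)(a_t+n)},\qquad J_{mn}=\int_0^\infty\frac{I_m(k)I_n(k)\,dk}{(1+k^2)^{m+n+1}}.\tag{4.3}$$
Appendix A shows that
$$J_{mn}=\frac\pi8\left[\frac{\sqrt\pi\,\Gamma(m)\Gamma(n)\Gamma(m+n+\frac12)}{\Gamma(m+\frac12)\Gamma(n+\frac12)\Gamma(m+n+1)}-\frac1{mn}\right].\tag{4.4}$$
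Thus $\widetilde{\mathcal M}[F]=9\pi^4B(s,t)$, where $B$ is the kernel of [1]. So (1.2) is exactly the amplitude proposed there. The elliptic curve noticed in [1] can arise only from the final integral over $x_0$.

**Dispersion relation.** Frullani's integral gives
$$k\,e^{kr}f(kr)=\int_0^\infty\frac{dr'}{r+r'}\,\frac{1-e^{-2kr'}}{r'}.$$
We also have
$$\int_0^\infty dk\,k\,e^{-kR}f(kr)=2\Lambda(R,r),\qquad\Lambda(R,r)\equiv\frac{1}{R^2-r^2}\log\frac{R+r}{2r}.$$
Inserting both in (4.1) yields
$$F(r_s,r_t;r_u)=\int_0^\infty\frac{2\,dr'}{r'(r_t+r')}\left[\Lambda(r_t+r_u,r_s)-\Lambda(r_t+r_u+2r',r_s)\right].\tag{4.5}$$

## 5 CFT data

### 5.1 Partial waves

Introduce
$$\rho=r_s^3\mathcal F,\qquad x=\frac{r_u+r_t}{r_s},\qquad y=\frac{r_u-r_t}{r_s}.$$
The Euclidean region is $x\ge1$, $|y|\le1$.

The top component of (1.1) is $2\pi(-\partial_1^2)^{-1/2}$ acting on a correlator with dimensions $(2,1,1,1)$. The invariant part of that correlator, in the standard convention, is $\sqrt U\rho$. Put $z=\cosh^{-2}\vartheta$ and $\bar z=\cosh^{-2}\bar\vartheta$, so that $x,y=\cosh(\vartheta\pm\bar\vartheta)$. The quadratic Casimir [13] then acts on $\rho$ as
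$$\begin{aligned}&\tfrac12\left(\partial_\vartheta^2+\partial_{\bar\vartheta}^2\right)+\frac{\sinh2\vartheta\,\partial_\vartheta-\sinh2\bar\vartheta\,\partial_{\bar\vartheta}}{\cosh2\vartheta-\cosh2\bar\vartheta}-2\\&\qquad=\partial_x(x^2-1)\partial_x+\partial_y(y^2-1)\partial_y-2 .\end{aligned}\tag{5.1}$$
This separation is a special case of a quadratic transformation of the $BC_2$ system [14] that underlies conformal blocks [15].

The block of dimension $j+2$ and spin $\ell$ is therefore $Q_j(x)P_\ell(y)$. The partial wave regular in the Euclidean region is $P_j(x)P_\ell(y)$. We write $\mathcal Q_j=(2j+1)Q_j$ and define
$$\rho_\ell(x)=\frac12\int_{-1}^1dy\,P_\ell(y)\,\rho,\qquad C(j,\ell)=\frac12\int_1^\infty dx\,P_j(x)\,\rho_\ell(x).\tag{5.2}$$
Mehler–Fock inversion reads $\rho_\ell=\int\frac{dj}{2\pi i}\,2C\,\mathcal Q_j$, along ${\rm Re}\,j=-\frac12$.

The shadow transform commutes with the Casimir, so it maps partial waves to partial waves. The OPE limit fixes the normalization. In that limit $x\simeq2/r$ with $r=\sqrt U$, and
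$$\mathcal Q_j\simeq\frac{2\sqrt\pi\,\Gamma(j+1)}{\Gamma(j+\frac12)}\left(\frac r4\right)^{j+1},\qquad(-\partial^2)^{-1/2}\,r^{j-1}P_\ell=\frac{\Gamma(m+\ell+1)\Gamma(-m)}{2\,\Gamma(m+\ell+\frac32)\Gamma(\frac12-m)}\,r^jP_\ell .$$
Hence $(2\ell+1)\mathcal Q_jP_\ell$ produces $G_{j+2,\ell}$ with coefficient $-\frac\pi2\cot(\pi m)A(j,\ell)$. Closing the contour to the right gives
$$\mathcal G^{\rm top}_{\rm conn}=\sum_\ell\ \sum_{{\rm Re}\,j>-1/2}{\rm Res}_j\left[\pi\cot(\pi m)\,A(j,\ell)\,C(j,\ell)\,G_{j+2,\ell}\right].\tag{5.3}$$

Simple poles of $C$ at odd $j-\ell$ cancel against zeros of the cotangent. The blocks also have poles at $j=\ell-2k\ge0$, and these must be kept, as in [16]. By [17], their residues are
$$-2k\left[\frac{(\frac12)_k}{k!}\right]^2\frac{(\ell+1-2k)_{2k}}{(\ell+\frac32-2k)_{2k}}\,G_{\ell+2,\ell-2k}.$$
The function $A$ has a zero at the same points. Using (2.3), the product $A(j,\ell)G_{j+2,\ell}$ tends to $A(\ell,j)G_{\ell+2,j}$. These poles thus add a term with the two arguments of $C$ exchanged.

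Write the coefficient of a long multiplet as $2A(j+\gamma,\ell)\,\hat a$, where $\hat a=1+\hat\varepsilon\hat a^{(1)}+\dots$. For positive even $j-\ell$, (5.3) becomes
$$\frac{\hat a}{\nu-\gamma}=\frac{1+C(\ell,j)}\nu+\frac\pi2\cot\frac{\pi\nu}2\;C(j+\nu,\ell)+(\text{regular at }\nu=0),\tag{5.4}$$
order by order in $\hat\varepsilon$. The protected coefficients, at $j=\ell$, are their free values multiplied by $1+2C(\ell,\ell)$.

### 5.2 Tree-level data

From (3.4) and (2.4) we get $\rho_\ell=4\hat\varepsilon\,\mathsf t\,Q_\ell(x)/(x+1)$. Therefore $C=2\hat\varepsilon\,\mathsf t\,K$, with
$$K(j,\ell)=\int_1^\infty\frac{P_jQ_\ell}{x+1}\,dx .$$
Appendix B proves that
$$K(j,\ell)+K(\ell,j)=\frac{\pi\,h_{j\ell}}{\sin\pi(j-\ell)} .\tag{5.5}$$
The second term is regular for $j>\ell-1$. Inserting (5.5) in (5.4) gives
$$\gamma^{(1)}=2\mathsf t\,h_{j\ell},\qquad\hat a^{(1)}=2\mathsf t\,\psi'(j+1).\tag{5.6}$$

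The first formula sums the ${}_4F_3$ of [1]. Similar digamma functions occur in pure Yang–Mills theory on AdS$_4$ [18]. The second is the derivative relation of [19].

The residues of $K$ give $Q_\ell/(x+1)=-\sum_{k>\ell}(-1)^{k-\ell}h_{k\ell}\mathcal Q_k$. Combining this with its image under $x\to-x$,
$$\frac{Q_\ell}{x^2-1}=\sum_{k-\ell=2,4,\dots}h_{k\ell}\,\mathcal Q_k .\tag{5.7}$$
Below, $[x^{-1}]$ denotes the coefficient of $1/x$ at large $x$. For integer labels, $[x^{-1}]P_j\mathcal Q_k=\delta_{jk}$.

### 5.3 One-loop data

**The $st$ and $su$ boxes.** Let $\lambda(x)=\log\frac{x+1}2\big/(x^2-1)$. Setting $r_s=1$ and $y'=x+2r'$ in (4.5),
$$\rho^{st}=4\int_x^\infty\frac{dy'}{y'-y}\,\frac{\lambda(x)-\lambda(y')}{y'-x}.\tag{5.8}$$
Projection on spin $\ell$ replaces $1/(y'-y)$ by $Q_\ell(y')$.

Appendix B constructs an integral operator $\mathbb H$ with kernel $-1/(y-x)$ on $y>x$. It obeys
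$$\mathbb H\,Q_j=H_jQ_j,\qquad\int_1^\infty P_j\,\mathbb Hf\,dx=\int_1^\infty(H_jP_j+Q_j)f\,dx .\tag{5.9}$$
The first identity turns the projection of (5.8) into $\rho^{st}_\ell=4(\mathbb H-H_\ell)[\lambda Q_\ell]$. The $su$ box doubles this. The second identity then gives
$$C^{st+su}=4\hat\varepsilon^2\mathsf t^2\left[h_{j\ell}\int_1^\infty\lambda P_jQ_\ell\,dx+\int_1^\infty\lambda Q_jQ_\ell\,dx\right].\tag{5.10}$$

Poles at $j>\ell$ come only from large $x$ in the first integral. For integer $j$, the derivative of $P_j$ with respect to its degree is $P_j\log\frac{x+1}2+R_j$, where [20]
$$R_j=2(H_{2j}-H_j)P_j+2\sum_{k<j}\frac{(-1)^{j+k}(2k+1)}{(j-k)(j+k+1)}P_k .$$
For the powers of $x$ that can produce a pole, we may therefore write $P_{j+\nu}=\left(\frac{x+1}2\right)^\nu\left[P_j+\nu R_j+O(\nu^2)\right]$. It follows that
$$\int_1^\infty\lambda P_{j+\nu}Q_\ell\,dx=\frac1{\nu^2}\,[x^{-1}]\frac{(P_j+\nu R_j)\,Q_\ell}{x^2-1}+O(1).\tag{5.11}$$
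By (5.7), there is no double pole at odd $j-\ell$. At even $j-\ell$ the polar part is $h_{j\ell}/\nu^2+b_{j\ell}/\nu$, with
$$b_{j\ell}=2(H_{2j}-H_j)\,h_{j\ell}+2\sum_{\substack{\ell<k<j\\k-\ell\ {\rm even}}}\frac{(2k+1)\,h_{k\ell}}{(j-k)(j+k+1)} .\tag{5.12}$$

**The $tu$ box.** At fixed $x$, the representation (4.1) shows that $\rho^{tu}$ is analytic in $y$, apart from the cuts $y\ge x$ and $y\le-x$. By (1.3) it decays at infinity. Its discontinuity is read from the pole $r'=-r_t$ in (4.5), with $r_s\leftrightarrow r_u$. For even $\ell$ we obtain $\rho_\ell^{tu}=2\int_x^\infty D(x,y)Q_\ell(y)\,dy$, where
$$D(x,y)=\frac4{(x^2-1)(y^2-1)}\left[\frac{xy-1}{y-x}\log\frac{y+1}{x+1}+\log\frac{(x+1)(y+1)}{(x+y)^2}\right].\tag{5.13}$$
Rescaling $y=xw$ shows that $\rho^{tu}_\ell$ is a power series in $1/x$, with no logarithms. So this box gives only simple poles in $C$. Their residues are $-\hat\varepsilon^2\,\mathsf t(\mathsf t+\frac12C_A)\,\theta_{j\ell}$, where
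$$\theta_{j\ell}=[x^{-1}]\;P_j(x)\int_x^\infty D(x,y)\,Q_\ell(y)\,dy .\tag{5.14}$$

This is a finite sum, since only $n+1$ orders of the expansion contribute. The term $\log(x+y)$ drops out for even $j-\ell$. The remaining integrals are rational numbers or $\int_1^\infty w^{-p}\log w\,dw/(w-1)=\psi'(p)$, with $p$ an integer.

**Unitarity at all twists.** At order $\hat\varepsilon^2$, the polar part of the left side of (5.4) is
$$\frac{(\gamma^{(1)})^2}{\nu^3}+\frac{\gamma^{(2)}+\hat a^{(1)}\gamma^{(1)}}{\nu^2}+O(\nu^{-1}).$$
By (5.10)–(5.14), the right side is
$$\frac{4\mathsf t^2h_{j\ell}^2}{\nu^3}+\frac{4\mathsf t^2h_{j\ell}\left[b_{j\ell}+\psi'(j+1)\right]-\mathsf t(\mathsf t+\frac12C_A)\,\theta_{j\ell}}{\nu^2}+O(\nu^{-1}).$$

The triple poles agree for all $j$, $\ell$ and $\mathcal R$, by (5.6). There are no odd-twist contributions, because $C$ has only simple poles at odd $j-\ell$. The top component sees every long multiplet, and (4.3) has no twist-one pole. Hence (1.2) has exactly the double discontinuity required by unitarity. It is also crossing symmetric and solves the Ward identities. Together with the exclusion of contact terms, this proves the one-loop formula.

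**Anomalous dimensions.** Matching the double poles and using (5.6) gives (1.4). At leading twist, $h=\frac1{\ell+1}+\frac1{\ell+2}$ and $\theta=4h\,\psi'(\ell+2)$, so that
$$\gamma^{(2)}\big|_{n=0}=8\mathsf t^2h^2\left(H_{2\ell+4}-H_{\ell+2}\right)-2\mathsf t(2\mathsf t+C_A)\,h\,\psi'(\ell+2).\tag{5.15}$$
Setting $\ell=0$ and $\mathsf t=-C_A$ gives (1.5).

**Checks.** Reciprocity [21] requires the part of $\gamma^{(2)}$ that is odd in $q=\ell+\frac32$, at large spin, to equal $\frac12\gamma^{(1)}\partial_\ell\gamma^{(1)}$. For (5.15), both are $2\mathsf t^2h^2(1/q-h)$.

Also, $\int_1^\infty\lambda Q_0^2\,dx=\zeta_4/4$. By (5.10), the $st$ and $su$ boxes therefore change the half-BPS OPE coefficient by the relative amount $2\zeta_4\hat\varepsilon^2\mathsf t^2$. This agrees with their share of the value that [1] matched to localization.

## 6 Higher loops

To iterate these data we must know which other states can mix with the double traces.

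**Twist and particle number.** Let $\mathsf P$ be the boundary inversion $\vec x\to-\vec x$, combined with $Y\to-Y$ on the Dirichlet scalars. It is a symmetry of perturbation theory.

In the free theory, $(-1)^\Delta\mathsf P=-1$ on the scalar $\mu$, the current $J_i$ and the pseudoscalar $\mathcal O_Y$. It equals $+1$ on derivatives and on fermion bilinears. On bosonic operators it is therefore $(-1)^N$, where $N$ is the number of particles.

Operators in the OPE of two moment maps have $\mathsf P=(-1)^\ell$. Their twist thus has the parity of $N$, and two-particle states never mix with three-particle states.

**Power counting.** Three-particle OPE coefficients come from the connected five-point function, which is of order $g^3$. Their squares start at $\hat\varepsilon^3$, so at order $\hat\varepsilon^k$ they contribute at most $\log^{k-3}U$.

The order-$\hat\varepsilon$ dilatation operator preserves $N$. Indeed, a $1\to3$ term would map a primary with $\Delta\le2$ to a three-particle primary, which has $\Delta\ge3$. Mixing with four-particle states therefore starts at $\hat\varepsilon^2$. It must act twice to return to the two-particle sector, and contributes at most $\hat\varepsilon^k\log^{k-2}U$.

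**The two highest logarithms.** These terms are consequently obtained by expanding $2\hat a\,A(j+\gamma,\ell)\,G_{j+\gamma+2,\ell}$. For every $k\ge2$,
$$\begin{aligned}\mathcal G^{\rm top}\big|_{\hat\varepsilon^k}=2\sum_{n,\ell}\bigg[&\frac{(\gamma^{(1)})^k}{k!}\,\partial_j^k+\frac{(\gamma^{(1)})^{k-2}\left[(k-1)\gamma^{(2)}+\gamma^{(1)}\hat a^{(1)}\right]}{(k-1)!}\,\partial_j^{k-1}\bigg]\big(A\,G_{j+2,\ell}\big)\\&+O(\log^{k-2}U),\end{aligned}\tag{6.1}$$
with all coefficients given by (1.4) and (5.6). The superconformal blocks then fix the other R-symmetry components.

**Two loops.** For $k=3$, with $h=h_{j\ell}$,
$$\begin{aligned}\mathcal G^{\rm top}\big|_{\hat\varepsilon^3}=\sum_{n,\ell}\bigg\{&\frac83\,\mathsf t^3h^3\,\partial_j^3+2\mathsf t^2h\Big[4\mathsf t\,h\big(2b_{j\ell}+\psi'(j+1)\big)-(2\mathsf t+C_A)\,\theta_{j\ell}\Big]\partial_j^2\bigg\}\big(A\,G_{j+2,\ell}\big)\\&+O(\log U).\end{aligned}\tag{6.2}$$
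The omitted terms of even twist have no double discontinuity. So (6.2) is the complete two-particle cut.

At large spin $h^3\propto\ell^{-3}$, which produces a term $V^{1/2}\log^3U$. The two-loop Mellin amplitude therefore has poles at odd $t$, starting at $t=3$. An ansatz with even poles only, as used at one loop, cannot hold at two loops.

**Resummed leading logarithms.** By (5.9), multiplying the coefficient of $\mathcal Q_j$ by $h_{j\ell}$ amounts to taking a commutator with $\mathbb H$. Starting from (5.7), we find for $k\ge2$
$$\sum_{j-\ell\ {\rm even}}h_{j\ell}^k\,\mathcal Q_j(x)=\frac12\int_x^\infty dy\,Q_\ell(y)\left[\frac{f_k(-x,-y)}{(x-1)(y-1)}-\frac{f_k(x,y)}{(x+1)(y+1)}\right].\tag{6.3}$$
The first commutator gives $f_2=1$. Each further commutator, computed from (B.1), gives
$$\begin{aligned}f_{k+1}(x,y)={}&\int_x^ydw\left[\frac{f_k(w,y)+f_k(x,w)}{w+1}-\frac{f_k(w,y)-f_k(x,y)}{w-x}-\frac{f_k(x,w)-f_k(x,y)}{w-y}\right]\\&+\frac12f_k(x,y)\log\frac{x^2-1}{y^2-1}.\end{aligned}$$
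All kernels are logarithmic, so $f_k$ is a polylogarithm of weight $k-2$. At two loops,
$$f_3=\frac32\log\frac{y+1}{x+1}-\frac12\log\frac{y-1}{x-1}.$$
The leading logarithm of $\rho_\ell$ at order $\hat\varepsilon^k$ is (6.3) multiplied by $-2(2\mathsf t)^k(-\log x)^{k-1}/(k-1)!$.

## 7 The flat-space limit

The bulk-point singularity is reached by continuing to $E\to0$, with $r_s:r_t:r_u$ approaching the ratios of the Mandelstam invariants. Only the first two terms of (1.3) survive. Relative to the tree amplitude (3.4), they give
$$\log\frac{2r_s}E\,\log\frac{2r_t}E+\zeta_2 .$$
This is the massless box, with $E$ as the infrared regulator.

**The Sudakov exponent.** Reference [1] asks which function of the coupling multiplies the double logarithm at higher orders. The following answer is conditional.

Let the particles have momenta $p_i=\pm\omega_i(x_i-X)$, where $X$ is the bulk point and $L$ is its distance from the boundary. By analogy with the null-polygon limit [22,23], we *assume* that at leading power
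$$\mathcal A=\mathcal W(\mu)\,\mathcal H(s_{ij};\mu)\prod_{i=1}^4\mathcal J(\omega_i/\mu^2)\,\mathcal B(\omega_i^2L^2/\mu^2).$$
Here $\mathcal H$ and $\mathcal J$ are the flat-space hard and jet functions, and $\mu$ is the factorization scale. The factor $\mathcal W$ is built from null Wilson lines and does not depend on $\omega_i$. The factor $\mathcal B$ describes emission at the boundary.

Let $\Gamma=\hat\varepsilon C_A+\dots$ be the adjoint cusp anomalous dimension. The anomalous dimensions of $\mathcal H$ and $\mathcal J$ contain $\Gamma\log\omega_i$ and $-2\Gamma\log\omega_i$, respectively [23,24]. Independence of $\mu$ forces that of $\mathcal B$ to contain $\Gamma\log\omega_i$. Up to single logarithms, this gives
$$\log\mathcal J=\frac\Gamma2\log^2\frac\omega{\mu^2},\qquad\log\mathcal B=-\frac\Gamma8\log^2\frac{\omega^2L^2}{\mu^2}.$$
These cancel at $\mu=1/L$. What remains is the double logarithm of the hard function,
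$$\log\mathcal A\simeq-\tfrac12\,\Gamma\,\log^2(sL^2).$$
At one loop this agrees with [1]. If the factorization holds, the exponent is the cusp anomalous dimension to all orders.

## 8 Discussion

In the shadow representation the correlator has the structure of an ordinary amplitude: a rational tree term, a dilogarithmic box, dispersion relations and Legendre partial waves. Equations (1.4) and (1.5) supply second-order benchmarks for a numerical bootstrap of this boundary theory.

We have not obtained the full two-loop correlator. The missing part of its double discontinuity is the three-particle cut, which has odd twist and no logarithm of $U$. Crossing relates some of it to (6.2). The terms with odd twist in two channels at once require five-point data. They are also needed for a direct two-loop test of the Sudakov exponent in section 7.

## Appendix A: The Mellin residues

Let $X=\int_0^\infty I_mI_n(1+k^2)^{-m-n}dk$. One integration by parts gives
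$$\int_0^\infty kI_n\,(1+k^2)^{-n-1}dk=\frac\pi{4n}.$$
The total derivative of $kI_mI_n(1+k^2)^{-m-n}$ integrates to zero, which gives
$$2(m+n)J_{mn}=(2m+2n-1)X-\frac\pi{4m}-\frac\pi{4n}.$$
The identity $(2m-1)I_m=2(m-1)I_{m-1}+k(1+k^2)^{m-1}$ gives
$$2(m-1)J_{m-1,n}=(2m-1)X-\frac\pi{4n}.$$
Eliminating $X$,
$$(2m-1)(m+n)\,J_{mn}=(m-1)(2m+2n-1)\,J_{m-1,n}+\frac\pi{8m}.$$
At $m=1$ this gives $J_{1n}=\pi/[8(n+1)]$, in agreement with (4.4). For $m\ge2$, the Gamma-function term of (4.4) solves the homogeneous recursion, and $-\pi/(8mn)$ solves the inhomogeneous one. This proves (4.4).

## Appendix B: Legendre functions

**The operator $\mathbb H$.** Define
$$\mathbb Hf(x)=\lim_{\epsilon\to0}\left[f(x)\log\frac{\sqrt{x^2-1}}\epsilon-\int_{x+\epsilon}^\infty\frac{f(y)\,dy}{y-x}\right].\tag{B.1}$$
We use the standard fractional integrals [25]
$$\int_x^\infty\frac{(y-x)^{\mu-1}}{\Gamma(\mu)}Q_j(y)\,dy=(x^2-1)^{\mu/2}e^{i\pi\mu}Q_j^{-\mu}(x),$$
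$$\int_1^x\frac{(x-y)^{\mu-1}}{\Gamma(\mu)}P_j(y)\,dy=(x^2-1)^{\mu/2}P_j^{-\mu}(x).$$
The connection formulas between orders $\pm\mu$ imply
$$e^{i\pi\mu}Q_j^{-\mu}=Q_j-\mu\,\psi(j+1)Q_j+O(\mu^2),\qquad P_j^{-\mu}=P_j-\mu\left[\psi(j+1)P_j+Q_j\right]+O(\mu^2).$$
The terms of order $\mu$ in the two fractional integrals are then the two identities (5.9).

**Proof of (5.5).** Call the left side $\Sigma_\ell$. We use the following integrals [25], continued analytically in $j$:
$$\int_1^\infty P_jQ_k\,dx=\frac1{(k-j)(k+j+1)},\qquad\int_1^\infty\frac{P_j\,dx}{x+1}=-\frac\pi{\sin\pi j}.$$
From (B.1), $\mathbb H\frac1{x+1}=-\frac{Q_0}{x+1}$. The second identity in (5.9), with $f=1/(x+1)$, then gives $\Sigma_0=\pi H_j/\sin\pi j$.

Next, $(2\ell+1)xQ_\ell=(\ell+1)Q_{\ell+1}+\ell Q_{\ell-1}+\delta_{\ell0}$. The polynomials $P_\ell$ obey the same relation without the last term. Since the first integral above is antisymmetric in $j$ and $k$,
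$$(\ell+1)\Sigma_{\ell+1}+(2\ell+1)\Sigma_\ell+\ell\,\Sigma_{\ell-1}=\frac{\pi\,\delta_{\ell0}}{\sin\pi j}.$$
The solution with the given $\Sigma_0$ is $(-1)^\ell\pi(H_j-H_\ell)/\sin\pi j$, which is (5.5).
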